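\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\renewcommand{\epsilon}{\varepsilon}

\title{Births on the negative half-line of the branching Brownian motion:
a short proof and a corrected constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Consider the binary branching Brownian motion with branching rate $1$, drift $2$ and diffusion coefficient $2$, and let $N$ count the branching events located on the negative half-line. A theorem of Chen and Mallein states that $\E(N\ind{N\leq n})=\log n+c+o(1)$ and $\P(N\geq n)\sim 1/n$. We give a short proof of both estimates, by matching at the origin two solutions of an ordinary differential equation. The proof expresses $c$ in terms of the critical Fisher--KPP travelling wave. It shows that $c$ is negative, so the value $\log 2+\gamma$ given in their preprint has to be corrected.
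\end{abstract}

\section{Introduction}

In a \emph{binary branching Brownian motion}, each particle diffuses on the real line during an exponential lifetime of mean $1$, and is then replaced by two particles which evolve independently by the same rule. We start from one particle at the origin and work in the \emph{boundary case}: displacements are distributed as $(\sqrt2B_t+2t,\ t\geq0)$, with $B$ a standard Brownian motion.

Particles are labelled by the infinite binary tree $\mathcal U$, with root $\emptyset$. We write $\mathcal N_t$ for the population at time $t$, $X_t(u)$ for the position of $u$ (or of its ancestor) at time $t$, and $d_u$ for the time at which $u$ splits. This note concerns the number of branching events, or births, below a given level,
\[
  N_x:=\sum_{u\in\mathcal U}\ind{X_{d_u}(u)\leq x},\qquad N:=N_0 .
\]

Much is known about the smaller number $\overline N_x$ of births that remain when particles are killed on reaching $x>0$. It is almost surely finite by a result of Kesten \cite{Kes78}, and Maillard \cite{Mai13} proved that $\P(\overline N_x>n)\sim xe^x/(n(\log n)^2)$. We refer to \cite{AB11,Aid10,AHZ13} for branching random walks. The tail of $N$ was studied by Chen and Mallein \cite{CM21}. Their argument compares $N_x$ with $\overline N_x$ as $x\to\infty$, and uses stopping lines, the derivative martingale, a Seneta--Heyde type limit theorem and ballot estimates. The proof given here needs none of these.

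To state the result, let $H$ be the critical Fisher--KPP travelling wave \cite{KPP37}, which decreases from $1$ to $0$ and solves
\begin{equation}
  \label{eqn:wave}
  H''+2H'+H=H^2 .
\end{equation}
Exactly one of its translates satisfies, for some real number $a$,
\begin{equation}
  \label{eqn:defa}
  H(y)=(y+a+o(1))e^{-y}\quad\text{as }y\to\infty .
\end{equation}
This defines $a$. These classical facts are proved again in Lemma~\ref{lem:wave}.

\begin{theorem}
\label{thm:main}
Set $c=a+\gamma-2$, where $\gamma$ is Euler's constant. As $n\to\infty$,
\[
  \E\left(N\ind{N\leq n}\right)=\log n+c+o(1)
  \qquad\text{and}\qquad
  \P(N\geq n)\sim\frac1n .
\]
Moreover, $c<\gamma-1<0$.
\end{theorem}

A numerical integration of \eqref{eqn:wave}, which plays no part in the proofs, gives $a\approx-1.952$ and $c\approx-3.375$.

\begin{remark}
\label{rem:constant}
Theorem~1.1 of \cite{CM21} states these two estimates with $c=\log2+\gamma\approx1.27$. \emph{With that value the first estimate is false}, so it cannot be proved as printed. Theorem~\ref{thm:main} is the same statement, with the same error term and the correct constant. As a check independent of our main argument, we show at the end of the note, by a first moment computation, that
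\begin{equation}
  \label{eqn:check}
  \E\left(N\ind{N\leq n}\right)\leq\log n+\frac1n\quad\text{for all }n\geq2 .
\end{equation}
The last step of the proof in \cite{CM21} starts from an identity $\log\E(e^{-\lambda_xN})=\lambda_x-xe^{-x}$ and replaces $e^{-x}$ by an asymptotically equivalent multiple of $\lambda_x$. This leaves an error $o(x\lambda_x)$, whereas the constant requires $o(\lambda_x)$. These comments refer to the arXiv version of May 2021; we have not compared it with the text of the journal version.
\end{remark}

\begin{remark}
Let $D_\infty$ be the limit of the derivative martingale $\sum_{u\in\mathcal N_t}X_t(u)e^{-X_t(u)}$. The function $y\mapsto1-\E(\exp(-e^{-y}D_\infty))$ is a translate of $H$ by \cite{LS87}, and the estimate $\P(D_\infty>x)\sim1/x$ of \cite{BBS13} shows that it is $H$ itself. Lemma~\ref{lem:tauber} then gives $\E(D_\infty\ind{D_\infty\leq n})=\log n+c+1+o(1)$. Thus $c$ is one less than the corresponding constant for $D_\infty$. This observation is not used below.
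\end{remark}

The idea of the proof is to regard the generating function of $N$ as a function of the starting point. On the negative half-line it is, up to an affine map, a translate of $H$. On the positive half-line it solves the same equation, but has no term of order $xe^{-x}$ at infinity. Since it is differentiable at $0$, the translation is determined, to the precision needed for the constant.

The ingredients have a long history. The link between branching Brownian motion and \eqref{eqn:wave} is that of McKean \cite{McK75}, and first-branching equations for the number of visits to a region appear for instance in \cite{ZDM12}. Solving an equation on two half-lines and matching at $0$ is Kac's method for the arcsine law \cite{Kac49}. Neveu \cite{Nev88} expressed the generating function of the number of absorbed particles through the travelling wave; combined with the decomposition of \cite[Lemma~3.1]{CM21}, this gives another way to see our description of the negative half-line. The faster decay on the positive half-line was observed, for absorbed particles, in \cite{BBHM17}. The closest argument we know is Maillard's \cite[Section~4]{Mai13}, which obtains the tail of $\overline N_x$ from the behaviour of $H+H'$ and a Tauberian theorem. What we add is the matching inequality \eqref{eqn:match}, which replaces the analysis of $N_x$ as $x\to\infty$.

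Section~\ref{sec:tools} collects three standard tools, and Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. The only outside results used are the maximal inequality for martingales, the unstable manifold theorem in the plane and the continuity theorem for Laplace transforms.

\section{Additive martingale, travelling wave and a Tauberian lemma}
\label{sec:tools}

As $e^t\,\E(e^{-\sqrt2B_t-2t})=1$, the branching property shows that $\sum_{u\in\mathcal N_t}e^{-X_t(u)}$ is a non-negative martingale started from $1$. The maximal inequality gives
\begin{equation}
  \label{eqn:doob}
  \P\left(\text{some particle ever visits }(-\infty,-x]\right)\leq e^{-x},\qquad x\geq0 .
\end{equation}

We next construct the travelling wave. We use repeatedly that \eqref{eqn:wave} can be written $(e^yH)''=e^yH^2$.

\begin{lemma}
\label{lem:wave}
There exist a number $a<1$ and a decreasing solution $H:\R\to(0,1)$ of \eqref{eqn:wave} with the following properties.
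\begin{enumerate}
\item[(i)] Any solution $K<1$ of \eqref{eqn:wave} on $(-\infty,0)$ such that $(K,K')\to(1,0)$ at $-\infty$ is of the form $H(\cdot+L)$, with $L\in\R$.
\item[(ii)] The function $H+H'$ is positive and tends to $1$ at $-\infty$. As $y\to\infty$,
\[
  H(y)=e^{-y}\left(y+a+o(1)\right),\qquad
  (H+H')(y)=e^{-y}\left(1+O(e^{-y/3})\right).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In the plane $(H,H')$, the equilibrium $(1,0)$ is a saddle, with eigenvalues $-1\pm\sqrt2$. By the unstable manifold theorem \cite[Chapters~13 and~15]{CL55}, exactly two non-constant orbits tend to it as $y\to-\infty$, and they leave it in the directions $\pm(1,\sqrt2-1)$. Let $H$ be a maximal solution following the orbit on which $H<1$ and $H'<0$ near $-\infty$. This choice gives (i).

Set $G=e^yH$. Since $G''=e^yH^2$ and $G,G'$ vanish at $-\infty$, both $G$ and $G'=e^y(H+H')$ are positive. Equation \eqref{eqn:wave} also gives
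\[
  H'(y)=-\int_{-\infty}^ye^{2(z-y)}H(z)(1-H(z))\dd z ,
\]
so $H'$ cannot have a first zero. Hence $0<-H'<H<1$, and $H$ is defined on $\R$ and decreases to a limit $\ell\in[0,1)$. The same formula shows that $H'\to-\ell(1-\ell)/2$, which forces $\ell=0$.

For large $y$ we therefore have $G''=HG\leq G/9$, which means that $e^{-y/3}(G'+G/3)$ is non-increasing. Thus $G=O(e^{y/3})$, and $G''=e^{-y}G^2=O(e^{-y/3})$. It follows that $G'$ increases to a finite limit $A>0$, with error $O(e^{-y/3})$. Replacing $H$ by $H(\cdot+\log A)$, we may assume $A=1$. Then $G(y)-y$ decreases to a finite limit $a$, which proves (ii), and $a<G(0)=H(0)<1$.
\end{proof}

The last tool is a case of de Haan's Tauberian theorem \cite[Section~3.9]{BGT87}. For completeness, a proof is given after that of the main theorem.

\begin{lemma}
\label{lem:tauber}
Let $Y$ be a random variable in $[0,\infty]$ and $b\in\R$. If
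\[
  \E(1-e^{-\lambda Y})=\lambda\left(\log(1/\lambda)+b+o(1)\right)\quad\text{as }\lambda\downarrow0,
\]
then $\P(Y\geq n)\sim1/n$ and $\E(Y\ind{Y\leq n})=\log n+b+\gamma-1+o(1)$ as $n\to\infty$.
\end{lemma}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

For $s\in(0,1)$ and $x\in\R$, we set
\[
  f(x):=\E\left(s^{N_{-x}}\right),
\]
with $s^\infty=0$. This is the generating function of the number of births on the negative half-line when the first particle starts from $x$.

\begin{lemma}
\label{lem:ode}
The function $f$ is positive, of class $C^1$ on $\R$, and satisfies
\begin{equation}
  \label{eqn:ode}
  f''+2f'-f+s^{\ind{x\leq0}}f^2=0\quad\text{on }\R\setminus\{0\}.
\end{equation}
Moreover, $0\leq1-f(x)\leq e^{-x}$ for $x\geq0$, and $f,f'\to0$ at $-\infty$.
\end{lemma}

\begin{proof}
The bound on $1-f$ follows from \eqref{eqn:doob}. The tree is infinite, so $N_y\uparrow\infty$ as $y\to\infty$, and $f\to0$ at $-\infty$.

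The position $\xi$ of the first branching event satisfies $\E(e^{\theta\xi})=(1-2\theta-\theta^2)^{-1}$ for small $\theta$, so its density is $2^{-3/2}e^{y-\sqrt2|y|}$. Conditioning on $\xi$ gives $f(x)=\E(F(x+\xi))$, where $F(z)=s^{\ind{z\leq0}}f(z)^2$. In other words, writing $r_\pm=-1\pm\sqrt2$, we have $f=I_++I_-$ with
\[
  I_+(x)=2^{-3/2}\int_x^\infty e^{r_+(x-z)}F(z)\dd z,\qquad
  I_-(x)=2^{-3/2}\int_{-\infty}^xe^{r_-(x-z)}F(z)\dd z .
\]
As $F$ is bounded, and positive on $(0,\infty)$, $f$ is continuous and positive. Hence $F$ is continuous away from $0$, where we get $I_\pm'=r_\pm I_\pm\mp2^{-3/2}F$ and
\[
  f'=r_+I_++r_-I_-,\qquad f''=r_+^2I_++r_-^2I_--F .
\]
The expression for $f'$ is continuous on $\R$ and bounded in absolute value by $3f$. So $f$ is $C^1$, and $f'\to0$ at $-\infty$. Finally, \eqref{eqn:ode} follows from $r_\pm^2+2r_\pm=1$.
\end{proof}

We now solve \eqref{eqn:ode} on each side of the origin and match the two pieces.

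\begin{proposition}
\label{prop:laplace}
As $\lambda\downarrow0$, we have $\E(1-e^{-\lambda N})=\lambda\left(\log(1/\lambda)+a-1+o(1)\right)$.
\end{proposition}

\begin{proof}
Let $s=e^{-\lambda}$, $\epsilon=1-s$ and $h=1-f$. We have to estimate $h(0)$.

On $(0,\infty)$, $h$ solves \eqref{eqn:wave}. The function $g=e^xh$ thus satisfies $g''=e^{-x}g^2$, and $0\leq g\leq1$ by Lemma~\ref{lem:ode}. Being convex and bounded, $g$ is non-increasing and $g'\to0$ at $+\infty$. Therefore
\begin{equation}
  \label{eqn:right}
  0\leq-(h+h')(0)=-g'(0)=\int_0^\infty e^{-x}g(x)^2\dd x\leq h(0)^2 .
\end{equation}

On $(-\infty,0)$, multiplying \eqref{eqn:ode} by $s$ shows that $1-sf=\epsilon+sh$ solves \eqref{eqn:wave}. By Lemmas~\ref{lem:ode} and~\ref{lem:wave}(i), it equals $H(\cdot+L)$ for some $L=L(\lambda)$. Since $h$ is $C^1$ at the origin,
\begin{equation}
  \label{eqn:left}
  H(L)=\epsilon+sh(0),\qquad (H+H')(L)=\epsilon+s(h+h')(0).
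\end{equation}
The first identity implies $h(0)\leq H(L)$. Inserting \eqref{eqn:right} into the second, we obtain
\begin{equation}
  \label{eqn:match}
  0\leq\epsilon-(H+H')(L)\leq H(L)^2 .
\end{equation}

Now let $\lambda\downarrow0$. By Lemma~\ref{lem:wave}(ii), $H+H'$ is bounded away from $0$ on every half-line $(-\infty,y]$, so the left inequality in \eqref{eqn:match} forces $L\to\infty$. The expansions of that lemma turn \eqref{eqn:match} into $\epsilon=e^{-L}(1+O(e^{-L/3}))$. Hence $L=\log(1/\epsilon)+o(1)$ and, as $Le^{-L/3}\to0$,
\[
  \frac{H(L)}{\epsilon}=(L+a+o(1))\left(1+O(e^{-L/3})\right)=\log(1/\epsilon)+a+o(1).
\]
The result follows from $h(0)=(H(L)-\epsilon)/(1-\epsilon)$ and $\epsilon=\lambda+O(\lambda^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:laplace}, Lemma~\ref{lem:tauber} applies to $N$ with $b=a-1$. It gives both estimates, with $c=a+\gamma-2$. Since $a<1$, we have $c<\gamma-1$.
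\end{proof}

It remains to prove the Tauberian lemma.

\begin{proof}[Proof of Lemma~\ref{lem:tauber}]
The assumption implies that $Y<\infty$ almost surely and that, for every $\theta\geq0$ (with $0\log0=0$),
\[
  \Lambda_n(\theta):=n\,\E(1-e^{-\theta Y/n})=\theta(\log n+b)-\theta\log\theta+o(1).
\]
We compare this with the identity
\[
  J(\theta):=\int_0^\infty\left(e^{-\theta t}-1+\theta t\ind{t\leq1}\right)\frac{\dd t}{t^2}
  =\theta\log\theta+(\gamma-1)\theta ,
\]
which holds because $J(0)=0$ and $J'(\theta)=\int_0^\infty(\ind{t\leq1}-e^{-\theta t})\,t^{-1}\dd t=\log\theta+\gamma$.

The second difference $\Delta\psi(\theta)=\psi(\theta)-2\psi(\theta+1)+\psi(\theta+2)$ vanishes on affine functions, so $-\Delta\Lambda_n(\theta)\to\Delta J(\theta)$ for all $\theta\geq0$. These two functions are the Laplace transforms of the finite measures
\[
  \nu_n(\mathrm dt)=n(1-e^{-t})^2\,\P(Y/n\in\mathrm dt)
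  \quad\text{and}\quad
  \nu(\mathrm dt)=(1-e^{-t})^2\,t^{-2}\dd t .
\]
By the continuity theorem \cite[Section~XIII.1]{Fel71}, $\nu_n\to\nu$ weakly on $[0,\infty)$. As $\nu$ has no atoms, we deduce that
\[
  n\,\E(\varphi(Y/n))\to\int_0^\infty\varphi(t)\frac{\dd t}{t^2}
\]
for every bounded function $\varphi$ which is continuous except at $1$ and is $O(t^2)$ at $0$. The choice $\varphi(t)=\ind{t\geq1}$ gives $n\P(Y\geq n)\to1$. The choice $\varphi(t)=e^{-t}-1+t\ind{t\leq1}$ gives $\E(Y\ind{Y\leq n})-\Lambda_n(1)\to J(1)=\gamma-1$.
\end{proof}

We close with the inequality announced in Remark~\ref{rem:constant}, which is not needed for Theorem~\ref{thm:main}.

\begin{proof}[Proof of \eqref{eqn:check}]
Let $r=\log n$, and let $N'$ count the births on the negative half-line whose ancestral trajectory has stayed above $-r$. By \eqref{eqn:doob}, $\P(N\neq N')\leq1/n$. Set $\beta=\sqrt2B$. Started from $0$ and killed at $-r$, this process has Green function $y+r$ at $y\in[-r,0]$. Since particles branch at rate $1$, the many-to-one formula and Girsanov's theorem give
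\[
  \E(N')=\int_0^\infty\E\left(e^{\beta_t}\ind{\beta_t\leq0,\ \min_{[0,t]}\beta>-r}\right)\dd t
  =\int_{-r}^0(y+r)e^y\dd y=\log n-1+\frac1n .
\]
Therefore $\E(N\ind{N\leq n})\leq\E(N')+n\P(N\neq N')\leq\log n+1/n$.
\end{proof}

\end{document}
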